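\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\def\Tr{\mathop{\rm Tr}\nolimits}
\def\sgn{\mathop{\rm sgn}\nolimits}
\def\half{\tfrac12}

\begin{document}

\title{Regulator-free quasiparticle self-consistent $GW$ approximation:
A convex construction and the existence of solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We present a quasiparticle self-consistent $GW$ approximation (QSGW) in
which the static hermitian Hamiltonian is obtained from the self-energy by
convex minimization. It has no broadening or flow parameter. The potential
is bounded wherever the poles of the self-energy lie, and under a mild
condition on their residues it is unique and continuous. For a single level
the method returns the exact quasiparticle energy whenever the weight $Z$
exceeds $1/2$, and no continuous rule can lower this threshold. We then prove
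that in any finite basis the zero-temperature equations have a
self-consistent solution at every interaction strength, connected to the
noninteracting one. At weak nonresonant coupling this solution is unique, and
its levels agree with conventional QSGW through second order. Finally we
solve a model in which conventional QSGW, with the root of largest weight,
has no symmetric solution. All results are analytical.
\end{abstract}

\maketitle

Hedin's $GW$ approximation (GWA) \cite{hedin} is the usual route to
quasiparticle (QP) levels from first principles. In its one-shot form it
inherits errors from the starting point, while full self-consistency can
spoil the spectrum \cite{holm}. Faleev, van Schilfgaarde and Kotani
\cite{faleev} introduced a middle course, now called QSGW
\cite{mark06,kotani07}. The self-energy is generated from a static hermitian
Hamiltonian $h$, so that the screening is built from QPs of unit weight. It
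is then reduced to a static potential, which gives a new $h$. Let $F$ be the
Hartree-Fock Hamiltonian, $\Sigma$ the correlation part of the self-energy,
and $\epsilon_p$ the eigenvalues of $h$. The more widely used of their two
rules is $h=F+V$, with
\begin{equation}
V_{pq}=\half\left[\Sigma_{pq}(\epsilon_p)+\Sigma_{pq}(\epsilon_q)\right]
\label{onshell}
\end{equation}
in the eigenbasis of $h$. We call this the on-shell rule. Their other rule
has the same diagonal elements.

However, Eq.~(\ref{onshell}) does not determine $h$. It diverges when a level
meets a pole of $\Sigma$, and its diagonal part has a root between every two
neighboring poles. These intruder states cause multiple solutions,
discontinuous energy surfaces and failures of convergence
\cite{veril,monino}. The current remedies are to broaden the poles, or to
damp them with the similarity renormalization group (SRG) as Marie and Loos
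do \cite{marie}. Both introduce a parameter, which also shifts QPs that were
well defined. Ismail-Beigi \cite{beigi} derived QSGW by minimizing the
gradient of the Klein functional at a small fixed damping, and argued that
the root of largest weight should be chosen. Other constructions
orthogonalize the QP wave functions \cite{sakuma}, diagonalize the Green
function approximately at the QP energies \cite{jad}, or evaluate
$\Sigma_{pq}$ midway between the levels \cite{loos26}. To our knowledge, none
has been shown to give a unique $h$ for a given $\Sigma$, or to have a
self-consistent solution without a regulator. The closest existence theorem
we know of concerns the dynamical $GW^0$ scheme at weak coupling
\cite{cances}.

We therefore keep the QSGW cycle and replace the step from $\Sigma$ to $h$.
In a basis of $M$ spin orbitals,
\begin{equation}
\Sigma(\omega)=\sum_k\frac{A_k}{\omega-E_k},
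\label{poles}
\end{equation}
with finitely many distinct real poles $E_k$ and positive semidefinite
residues $A_k$. We introduce an auxiliary matrix $\Gamma\ge0$, which will act
as a squared width, and choose $h$ and $\Gamma$ to minimize
\begin{gather}
J=\half\Tr\left[(h-F)^2+\Gamma\right]-\half\sum_k\Tr\left[A_k\ln X_k\right],
\label{J}\\
X_k=(h-E_k)^2+\Gamma .\nonumber
\end{gather}
For singular $X_k$ we take the limit of $\ln(X_k+\delta)$ as $\delta\to0^+$.
Thus $J$ is finite exactly when each $A_k$ vanishes on the kernel of $X_k$.
At such a point we can define
\begin{gather}
B_k=\int_0^\infty\!dt\,(X_k+t)^{-1}A_k(X_k+t)^{-1},\nonumber\\
B=\sum_kB_k,\qquad V=\half\sum_k\{h-E_k,B_k\},
\label{BV}
\end{gather}
where the braces denote the anticommutator.

\emph{Theorem 1.} Let $F$ be hermitian and $\Sigma$ of the form
(\ref{poles}).

(a) $J$ attains its minimum, and the minimizing $h$ form a convex set.

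(b) A pair $(h,\Gamma)$ with finite $J$ is a minimizer if and only if
\begin{equation}
h=F+V,\qquad B\le1,\qquad(1-B)\Gamma=0 .
\label{kkt}
\end{equation}

(c) Every minimizer obeys $\Tr(V^2+\Gamma)\le\sum_k\Tr A_k$.

(d) The minimizer is unique if $B<1$ there. It is also unique if the poles
can be divided into two groups, each with a positive definite sum of
residues.

(e) Let $F_n\to F$, and let $\Sigma_n\to\Sigma$ weakly: the poles stay in a
bounded interval and $\sum_k\varphi(E_k)A_k$ converges to its value for
$\Sigma$ for every continuous $\varphi$. Then the minimizers are bounded, and
each of their limit points minimizes the limiting $J$. In particular the
minimizer is continuous wherever it is unique.

In the GWA the natural groups in (d) are the poles below and above the Fermi
level. The condition then says that no orbital is completely decoupled from
the hole configurations, or from the particle configurations.

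\emph{Proof.} We use the operator monotonicity and concavity of the logarithm
and the operator convexity of the square \cite{bhatia}. Let $J_\delta$ be $J$
with $\ln X_k$ replaced by $\ln(X_k+\delta)$. It is continuous and increases
to $J$ as $\delta\to0^+$, so $J$ is lower semicontinuous. Since
$\ln X_k\le\ln\|X_k\|$, $J$ tends to infinity with $\|h\|+\|\Gamma\|$. It is
finite for $\Gamma>0$, so a minimum exists. Now use $h$ and $Q=h^2+\Gamma$ as
variables. The domain $Q\ge h^2$ is convex, and both the first term of $J$
and $X_k=Q-2E_kh+E_k^2$ are affine. Hence $J$ is convex in $(h,Q)$, which
gives (a).

Compare $(h,\Gamma)$ with any other pair $(h',\Gamma')$. Put $d=h'-h$ and
\[
\Delta_k=X_k'-X_k=\{h-E_k,d\}+d^2+\Gamma'-\Gamma .
\]
Let $g_k=(X_k+t)^{-1}$ and $g_k'=(X_k'+t)^{-1}$. The difference of the
logarithms is the integral over $t>0$ of
\[
g_k-g_k'=g_k\Delta_kg_k-g_k\Delta_kg_k'\Delta_kg_k .
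\]
This yields the exact identity
\begin{align}
J'-J={}&\Tr\left[d\,(h-F-V)\right]\nonumber\\
&+\half\Tr\left[(1-B)(d^2+\Gamma'-\Gamma)\right]+\half r,
\label{identity}\\
r={}&\sum_k\int_0^\infty\!dt\,
\Tr\left[A_kg_k\Delta_kg_k'\Delta_kg_k\right]\in[0,\infty].\nonumber
\end{align}
If (\ref{kkt}) holds, the right side is nonnegative. Conversely, at a
minimizer take $d=\tau d_0$ and
$\Gamma'=(1-\tau)\Gamma+\tau\Gamma_0+\tau^2$, with $\Gamma_0\ge0$ and
$\tau\to0^+$. Then $\Delta_k=O(\tau)$, $\|g_k'\|\le(t+\tau^2)^{-1}$, and
$\|A_k^{1/2}g_k\|\le{\rm const}/(1+t)$. So $r=O(\tau^2|\ln\tau|)$, and the
terms of first order give
\[
\Tr\left[d_0(h-F-V)\right]+\half\Tr\left[(1-B)(\Gamma_0-\Gamma)\right]\ge0 .
\]
Arbitrary $d_0$ forces $h=F+V$, large $\Gamma_0$ forces $B\le1$, and
$\Gamma_0=0$ forces $(1-B)\Gamma=0$. This proves (b).

For (c) we use $\Tr\Gamma=\Tr B\Gamma$, the inequality
$\{x,V\}\le x^2+V^2$, and $\Tr B_kX_k=\Tr A_k$:
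\begin{align*}
\Tr(V^2+\Gamma)&=\sum_k\Tr B_k\left[\half\{h-E_k,V\}+\Gamma\right]\\
&\le\half\sum_k\Tr A_k+\half\Tr B(V^2+\Gamma).
\end{align*}
The claim follows from $B\le1$.

If $(h',\Gamma')$ is a second minimizer, Eq.~(\ref{identity}) gives
$\Tr[(1-B)(d^2+\Gamma')]=0$ and $r=0$. When $B<1$, the first equation and
(\ref{kkt}) give $d=0$ and $\Gamma'=\Gamma=0$. In general $r=0$ gives
$\Delta_kg_kA_k=0$ for all $t>0$, and $t\to\infty$ gives $\Delta_kA_k=0$.
Here $\Delta_k=Y-2E_kd$, with $Y=Q'-Q$. It follows that
\[
2E_kA_ldA_k=A_lYA_k=2E_lA_ldA_k ,
\]
so $A_ldA_k=0$ for $k\ne l$. Summing $k$ over one group and $l$ over the
other gives $d=0$. Then $YA_k=0$ for all $k$, so $Y=0$. This proves (d).

In (e), boundedness follows from (c). Let $(h_n,\Gamma_n)\to(h,\Gamma)$ along
a subsequence, and let $J^n$ be the $n$th functional. For any $(h',\Gamma')$
and $\delta>0$,
\[
J^n_\delta(h_n,\Gamma_n)\le J^n(h_n,\Gamma_n)\le J^n(h',\Gamma'+\delta).
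\]
The outer members have nonsingular logarithms, so they converge. Hence
$J_\delta(h,\Gamma)\le J(h',\Gamma')+M\delta/2$, and we let $\delta\to0$.
$\square$

The relation to Eq.~(\ref{onshell}) appears when $\Gamma=0$. The integrals
(\ref{BV}) are then elementary in the eigenbasis of $h$, and give
\begin{align}
V_{pq}&=\sum_k(A_k)_{pq}
\frac{\ln|\epsilon_p-E_k|-\ln|\epsilon_q-E_k|}{\epsilon_p-\epsilon_q}
\nonumber\\
&=\frac1{\epsilon_p-\epsilon_q}\,{\rm P}\!\!\int_{\epsilon_q}^{\epsilon_p}
\Sigma_{pq}(\omega)\,d\omega .
\label{average}
\end{align}
For equal energies this means $\Sigma_{pq}(\epsilon_p)$. The on-shell rule is
the trapezoidal approximation to this average, and the rule of
Ref.~\cite{loos26} is its midpoint approximation. Also
$B_{pp}=-\Sigma_{pp}'(\epsilon_p)=1/Z_p-1$, where $Z_p$ is the QP weight. So
$B<1$ is a matrix form of $Z>1/2$. By (b) and (d), a solution of $h=F+V$ with
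the potential (\ref{average}) and $B<1$ is returned unchanged, however many
other solutions there are and however close the poles lie.

To close the cycle we need $F$ and $\Sigma$ in terms of $h$. Let $H_0$ be the
bare one-body Hamiltonian. Any positive semidefinite interaction, including
the Coulomb interaction, can be written
$(pq|rs)=\sum_\alpha L^\alpha_{pq}L^\alpha_{rs}$ with finitely many hermitian
$L^\alpha$. We put $\ell=\sum_\alpha\Tr(L^\alpha)^2$. For $N$ electrons the
density matrix $\rho$ minimizes $\Tr h\rho$ over the set $\mathcal R$ defined
by $0\le\rho\le1$ and $\Tr\rho=N$. It commutes with $h$, and its eigenvalues
$n_p$ can be fractional only at the Fermi level. Then
\begin{gather}
F=H_0+\sum_\alpha\left[L^\alpha\Tr(L^\alpha\rho)-L^\alpha\rho L^\alpha\right],
\label{fock}\\
\Pi^{\alpha\beta}(z)=\sum_{pq}
\frac{(n_q-n_p)L^\alpha_{qp}L^\beta_{pq}}{\epsilon_p-\epsilon_q-z}.
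\label{pi}
\end{gather}
In the random phase approximation the screened interaction, in the basis
labeled by $\alpha$, is $W=1-\chi$. Here
\begin{equation}
\chi(z)=\Pi(1+\Pi)^{-1}=\sum_\nu
\frac{\sgn(\Omega_\nu)\,c_\nu c_\nu^\dagger}{\Omega_\nu-z},
\label{chi}
\end{equation}
with real nonzero $\Omega_\nu$ of both signs, as verified below. The GWA
gives
\begin{equation}
\Sigma(\omega)=\sum_\nu\Lambda_\nu\,\rho_\nu\,
(\omega-h-\Omega_\nu)^{-1}\Lambda_\nu^\dagger ,
\label{sigma}
\end{equation}
where $\Lambda_\nu=\sum_\alpha c_\nu^\alpha L^\alpha$, with $\rho_\nu=1-\rho$
for $\Omega_\nu>0$ and $\rho_\nu=\rho$ for $\Omega_\nu<0$. This has the form
(\ref{poles}). We call $(h,\rho)$ self-consistent if, for some $\Gamma$, the
pair $(h,\Gamma)$ minimizes the functional $J$ made from this $F$ and
$\Sigma$. Note that $\Sigma$ is held fixed in the minimization.

\emph{Lemma.} The self-energy (\ref{sigma}) obeys $\sum_k\Tr A_k\le\ell^2$.
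It depends continuously, in the weak sense of Theorem~1(e), on $h$, $\rho$
and the $L^\alpha$, even where the gap closes.

\emph{Proof.} Label the pairs with $n_p\ne n_q$ by $j=(p,q)$. Define diagonal
matrices $D_j=|\epsilon_p-\epsilon_q|$ and $\sigma_j=\sgn(n_q-n_p)$, and let
$R_{j\alpha}=|n_q-n_p|^{1/2}L^\alpha_{pq}$. Since
$(n_q-n_p)(\epsilon_p-\epsilon_q)\ge0$, we have
$\Pi=R^\dagger(D-z\sigma)^{-1}R$. Following the standard hermitian form of
the bosonic eigenvalue problem \cite{colpa}, put
\begin{gather*}
C=D+RR^\dagger,\qquad K=C^{1/2}\sigma C^{1/2},\\
T=C^{-1/2}R,\qquad U=C^{-1/2}D^{1/2},
\end{gather*}
with inverses taken on the range of $C$. The matrix $\sigma C$ has the real
spectrum of $K$. So $C-z\sigma$, and hence $1+\Pi$, is invertible for nonreal
$z$, and
\[
\chi=R^\dagger(C-z\sigma)^{-1}R=T^\dagger K(K-z)^{-1}T .
\]
This is Eq.~(\ref{chi}), with $Ku_\nu=\Omega_\nu u_\nu$ and
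$c_\nu=|\Omega_\nu|^{1/2}T^\dagger u_\nu$. Because $TT^\dagger+UU^\dagger$ is
the projector on the range of $C$,
\begin{gather}
\sum_\nu c_\nu c_\nu^\dagger/|\Omega_\nu|\le T^\dagger T\le1,\label{static}\\
\sum_\nu|c_\nu|^2=\Tr|K|-\Tr U^\dagger|K|U .\nonumber
\end{gather}
The Cauchy-Schwarz inequality gives $\Tr|K|\le\Tr C$. Also
$U^\dagger|K|U\ge\pm U^\dagger KU=\pm\sigma D$, so
$\Tr U^\dagger|K|U\ge\Tr D$. Thus
$\sum_\nu|c_\nu|^2\le\Tr R^\dagger R\le\ell$, and
\[
\sum_k\Tr A_k\le\sum_\nu\Tr\Lambda_\nu\Lambda_\nu^\dagger
\le\ell\sum_\nu|c_\nu|^2\le\ell^2 .
\]

For continuity, write
$\Pi^{\alpha\beta}=\Tr\big([\rho,L^\alpha]({\rm ad}_h-z)^{-1}L^\beta\big)$,
where ${\rm ad}_h=[h,\cdot\,]$. This shows that $\chi(z)$ is continuous in
the data for nonreal $z$. Along a convergent sequence of data, the measures
$b=\sum_\nu c_\nu c_\nu^\dagger\delta_{\Omega_\nu}$ have bounded mass, and
bounded support since $\|K\|\le2\|h\|+\ell$. By (\ref{static}) their mass in
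$(-\delta,\delta)$ is at most $\delta$, so a weak limit point has no atom at
zero. Functions with a jump only at $\Omega=0$ can therefore be integrated
through the limit. Applied to $\sgn(\Omega)/(\Omega-z)$, this shows that the
limit point has the transform $\chi$ of the limiting data, which determines
it. Applied to
\[
\sum_k\varphi(E_k)A_k=\sum_\nu\Lambda_\nu\rho_\nu\,
\varphi(h+\Omega_\nu)\Lambda_\nu^\dagger ,
\]
it gives the weak convergence. $\square$

The simplest test is a single level with fixed $\Sigma$, summarized in
Table~\ref{tab}. The Green function $G=(\omega-F-\Sigma)^{-1}$ has poles
$\omega_j$, the roots of the QP equation, with weights $Z_j$ that sum to one.
Write $h=\epsilon$, $\Gamma=\eta^2$ and $z=\epsilon+i\eta$. For $\eta=0$,
Eq.~(\ref{kkt}) says that $\epsilon$ is a root with $Z\ge1/2$. So a root with
$Z>1/2$ is always found, exactly and with no broadening. If every $Z_j$ is
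below $1/2$, then $\eta>0$, and Eq.~(\ref{kkt}) becomes
\begin{equation}
z^*=F+\Sigma(z),\qquad\text{i.e.}\qquad G(z)=1/(2i\eta).
\label{complex}
\end{equation}
These are the stationarity conditions for
$\sum_jZ_j\ln(\eta/|z-\omega_j|^2)$. Thus $\epsilon$ and $\eta$ are the center
and width of the maximum-likelihood Lorentzian for the spectral function. The
imaginary part of (\ref{complex}) reads
$\sum_jZ_j\eta^2/|z-\omega_j|^2=1/2$, so at least $3/8$ of the weight lies
within $2\eta$ of $\epsilon$.

This scalar fit, with its threshold $1/2$, is known in statistics
\cite{copas} and as the conformal barycenter \cite{douady}. Lorentzian fits
have also been used to read QP energies from $GW$ spectra \cite{duchemin20}.
What Eq.~(\ref{J}) adds is a convex formulation for noncommuting matrices,
which yields orbitals as well as energies.

\begin{table}
\caption{Rules for a single level. The columns state whether there is a free
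parameter, whether $V$ is bounded independently of the pole positions,
whether a root with $Z>1/2$ solves the equations exactly, and whether the
other roots are then always excluded.\label{tab}}
\begin{tabular}{lcccc}
Rule & Parameter & Bounded & Exact & Excluded\\
\colrule
On shell \cite{faleev} & no & no & yes & no\\
Fixed broadening & yes & yes & no & no\\
SRG \cite{marie} & yes & yes & no & no\\
This work & no & yes & yes & yes
\end{tabular}
\end{table}

With two or more poles $\epsilon$ is unique and continuous, by Theorem~1. No
continuous rule can have a lower threshold. Fix $0<Z_c<1/2$, take
$\Sigma=1/\omega$, and sweep $F$ through a large interval $[-f,f]$. Some root
always has weight above $Z_c$, but only the negative root does so at $F=-f$
and only the positive root at $F=f$. This remains true when a sufficiently
weak and distant second pole is added. The two roots never meet. Hence any
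rule that returns a root of weight above $Z_c$ whenever one exists must jump.

We now turn to the full cycle, beginning with weak coupling. Scale the
interaction by $\lambda$, and let $e_p$ be the eigenvalues of $H_0$. Indices
$i,i'$ denote occupied levels and $a,a'$ empty ones.

\emph{Theorem 2.} Suppose that $H_0$ has a gap at filling $N$, and that no
$e_p$ equals any $e_a+e_{a'}-e_i$ or $e_i+e_{i'}-e_a$. For small $\lambda$
there is exactly one self-consistent solution. It has $\Gamma=0$, and plain
iteration converges to it geometrically from any starting $h$. Its levels
differ by $O(\lambda^3)$ from those of the on-shell solution that tends to
$H_0$.

\emph{Proof.} By the Lemma and Theorem~1(c), every output $h'$ of the cycle
is within $O(\lambda)$ of $H_0$, whatever the input. So we need only consider
inputs $h$ in a small fixed ball about $H_0$. There $\rho$ is a spectral
projector, smooth in $h$, and $K=\sigma D+O(\lambda)$. The poles $E_k$ lie
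near the combinations named in the theorem, and so at a distance at least
$\gamma>0$ from the levels of $h'$. Then $X_k\ge\gamma^2$ and
$\Tr B\le\lambda^2\ell^2/\gamma^2<1$, with $\ell$ taken at $\lambda=1$. Hence
$\Gamma=0$, $h'$ is unique, and Eq.~(\ref{average}) can be written
\begin{gather*}
V=\oint\frac{dz}{2\pi i}\,(z-h')^{-1}\Phi(z)(z-h')^{-1},\\
\Phi(z)=\half\sum_kA_k\ln\left[(z-E_k)^2\right],
\end{gather*}
on small fixed circles about the $e_p$. By Eq.~(\ref{sigma}), $\Phi$ is
itself a contour integral of $\chi$ and of the resolvent of $h$, on small
fixed circles about $\pm(e_a-e_i)$ and the $e_p$. On these circles
$\chi/\lambda$ is smooth in $(h,\lambda)$. So $V/\lambda^2$ is smooth in
$(h,h',\lambda)$, while $(F-H_0)/\lambda$ is smooth in $h$. It follows that
$h\mapsto h'$ is a contraction with ratio $O(\lambda)$.

The on-shell potential is
$\oint dz\,\{\Sigma(z),(z-h)^{-1}\}/4\pi i$, so it too defines a contraction
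in this ball. The two fixed points differ by $\lambda^2\delta V+O(\lambda^3)$,
where $\delta V$ is the difference of the two rules at leading order. The
rules coincide for equal energies, so $\delta V$ has no matrix elements
within an eigenspace of $H_0$. Along the segment joining the fixed points,
each eigenvector is within $O(\lambda)$ of such an eigenspace. The
Hellmann-Feynman theorem then bounds the level shifts by $O(\lambda^3)$.
$\square$

Since the GWA already omits a term of order $\lambda^2$, this difference is
beyond its formal accuracy. The next result needs neither a gap nor weak
coupling.

\emph{Theorem 3.} For every $H_0$, every positive semidefinite interaction
and every $0<N<M$ there is a self-consistent solution. Every solution obeys
$\Tr[(h-F)^2+\Gamma]\le\ell^2$. If $H_0$ and the $L^\alpha$ depend
continuously on $\theta\in[0,1]$, there is a connected set of solutions
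$(h,\rho,\theta)$ that meets both $\theta=0$ and $\theta=1$. The solutions
can be required to respect any group of unitary symmetries common to these
Hamiltonians.

\emph{Proof.} We use Mas-Colell's form of Browder's theorem \cite{mascolell}.
Let $\mathcal B$ be a nonempty compact convex subset of a finite-dimensional
space. Let $\Psi$ assign to each $(y,\theta)\in\mathcal B\times[0,1]$ a
nonempty convex subset of $\mathcal B$, and let its graph be closed. Then the
points with $y\in\Psi(y,\theta)$ contain a connected set that meets
$\theta=0$ and $\theta=1$.

At zero temperature $\rho$ is not a continuous function of $h$, so we use
Minty's parametrization \cite{minty}. Fix a unit of energy. For hermitian $y$
let $\rho(y)$ be the nearest point of $\mathcal R$ in the Hilbert-Schmidt
norm, and put $h(y)=\rho(y)-y$. Both are continuous. The nearest-point
inequality reads $\Tr[h(y)(\rho'-\rho(y))]\ge0$ for all $\rho'\in\mathcal R$.
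Thus $\rho(y)$ is a ground-state density matrix of $h(y)$, and
Eqs.~(\ref{fock})--(\ref{sigma}) define $F$ and $\Sigma$.

Let $\Psi(y,\theta)$ consist of the matrices $\rho(y)-h'$, where $h'$ runs
over the minimizers of the resulting $J$. It is nonempty and convex by
Theorem~1(a). The Lemma and Theorem~1(c) give the stated bound, and $F$ is
bounded on $\mathcal R\times[0,1]$. So all values of $\Psi$ lie in one closed
ball, which we take as $\mathcal B$. The graph is closed by the Lemma and
Theorem~1(e). At a fixed point $h'=h(y)$, which is self-consistency. The map
$y\mapsto(h,\rho)$ is continuous, so it preserves connectedness.

To impose a symmetry, restrict $y$ and $h'$ to invariant matrices. Then $J$
is invariant, and averaging a minimizer $(h',Q')$ over the closure of the
group gives an invariant minimizer, by convexity. The rest is unchanged.
$\square$

Taking $\theta=\lambda$ connects a solution at full coupling to $h=H_0$.
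Taking $\theta$ to be a nuclear displacement gives a connected branch along
any path of geometries. Lattice translations give Bloch solutions on any
finite $\bf k$ mesh, for metals as well as insulators.

A solvable model shows that the change of rule matters at arbitrarily weak
coupling. Take four orbitals, $N=1$, and $H_0={\rm diag}(e_1,\dots,e_4)$ with
$e_1$ lowest. Let there be one matrix $L$, whose nonzero elements are
$L_{12}=L_{21}=L_{34}=L_{43}=g$, with $g$ small. The Hamiltonian is invariant
under ${\rm diag}(1,-1,1,-1)$ and ${\rm diag}(1,1,-1,-1)$, so symmetric
solutions are diagonal. We consider those with orbital 1 occupied.

Put $\Delta=\epsilon_2-\epsilon_1$. There is a single mode, with
$\Omega^2=\Delta^2+2g^2\Delta$ and $c^2=g^2\Delta/\Omega$. The QP equations
for levels 1 and 2 reduce to $\Delta=e_2-e_1-g^2\Delta/\Omega$. This has one
positive root, independent of the other levels, and for small $g$ both
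weights are near one. With $\kappa=g^2c^2$, the other two levels have
$F_{pp}=e_p$ and
\[
\Sigma_{33}=\frac{\kappa}{\omega-\epsilon_4-\Omega},\qquad
\Sigma_{44}=\frac{\kappa}{\omega-\epsilon_3-\Omega}.
\]
Let $x=\epsilon_3-\epsilon_4$ and $x_0=e_3-e_4$. Both rules of
Ref.~\cite{faleev} give
\begin{equation}
x_0=x-\frac{\kappa}{x-\Omega}-\frac{\kappa}{x+\Omega}.
\label{model}
\end{equation}
There are three solutions however small $g$ is, so the uniqueness in
Theorem~2 fails for those rules.

Each of these self-energies has one pole, so a level is on its root of
largest weight exactly when $Z\ge1/2$. For both levels this requires
$|x\mp\Omega|\ge\sqrt\kappa$. The right side of (\ref{model}) increases
between its poles. It is negative at $x=-\Omega-\sqrt\kappa$, and equals
$\Omega-\kappa/(2\Omega\pm\sqrt\kappa)$ at $x=\Omega\pm\sqrt\kappa$.
Therefore, in the window
\[
\frac{\kappa}{2\Omega+\sqrt\kappa}<\Omega-x_0<
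\frac{\kappa}{2\Omega-\sqrt\kappa},
\]
all three solutions put a level on its minor root. The prescription of
largest weight has no self-consistent solution of this symmetry and
occupation. In the same window Eq.~(\ref{kkt}) is solved by
\begin{gather*}
\epsilon_4=e_3-\Omega,\qquad x=\frac{\kappa}{\Omega-x_0}-\Omega,\\
\Gamma_{33}=\kappa-(x-\Omega)^2,
\end{gather*}
with all other elements of $\Gamma$ zero. Indeed $B_{33}=1$,
$V_{33}=x-\Omega$, and $B_{44}=\kappa/(x+\Omega)^2<1$. As $x_0$ crosses the
window, $x$ runs from $\Omega-\sqrt\kappa$ to $\Omega+\sqrt\kappa$. The
solution joins the two dominant branches continuously, and the broadening
vanishes at both ends.

Four further properties bear on applications:\\
1. $\Gamma$ enters only the construction of $V$. The polarization (\ref{pi})
still consists of sharp QPs of unit weight, which is the feature on which
Ref.~\cite{faleev} based its preference for this kind of self-consistency.\\
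2. Equations (\ref{kkt}) are covariant under unitary transformations and
shifts of the energy zero. Solutions for uncoupled fragments combine into a
solution for the whole, so the method is size consistent.\\
3. If $h\psi=\epsilon\psi$, $\|\psi\|=1$ and $\Gamma\psi=0$, then $\psi$ is
an eigenvector of every $X_k$. Equation (\ref{BV}) then gives
$\epsilon=\langle\psi|F+\Sigma(\epsilon)|\psi\rangle$ exactly, with
$Z\ge1/2$, even when other states are broadened.\\
4. Broadening spreads from one state to another only through off-diagonal
elements of $B$. Let $\beta=\langle\psi|B|\psi\rangle<1$ for a unit vector
$\psi$. From $\Gamma^{1/2}B=\Gamma^{1/2}$ we get
$(1-\beta)\Gamma^{1/2}\psi=\Gamma^{1/2}(B-\beta)\psi$, and so
\[
\langle\psi|\Gamma|\psi\rangle\le
\|\Gamma\|\,\|(B-\beta)\psi\|^2/(1-\beta)^2 .
\]

How far do these results settle the status of QSGW? A fixed regulator would
also yield a solution by the argument of Theorem~3, but of equations that
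depend on the regulator. Here existence, uniqueness of the step from $\Sigma$
to $h$, and exactness for dominant roots hold together, with nothing to tune.
Several limits remain. The theorems are for a finite basis. The functional
$J$ selects $h$ for a given $\Sigma$ and is not a total energy. At strong
coupling the self-consistent solution need not be unique, its branch may fold
back, and we have not shown that plain iteration finds it. A level with
$Z<1/2$ is replaced by the center of a broad distribution, which may be a
poor description of the Fermi surface of a strongly correlated metal.

Finally, we have made no calculations for materials. In a solid the
high-lying states will generally be broadened, and the states at the gap will
feel this through item 4. Changes in the off-diagonal rule moved the levels
of NiO by about 0.1~eV \cite{faleev}, and molecular ionization energies by
0.03~eV on average \cite{loos26}. Together with Theorem~2, this suggests that
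established QSGW gaps will change little, but that remains to be tested.

\end{document}
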